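\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\De}{\mathcal D^\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sy}{S}

\title[Osmotic transport without velocity cut-off]{Homogenization of osmotic water transport in plant tissues without velocity cut-off: optimal rates and blow-up}
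\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chavarr\'{\i}a-Krauser and Ptashnyk modelled a periodic plant tissue by a Stokes--Darcy system coupled, through osmosis, to the transport of a solute. They obtained a macroscopic model, without a rate of convergence, after replacing the velocity in the transport equations by a bounded cut-off. Here the cut-off is removed. On every compact part of the maximal existence interval of the macroscopic solution, the microscopic problem has a unique uniformly bounded solution for small cell size $\ve$. Velocities and concentration gradients converge strongly two-scale with rate $\ve^{1/2}$, and concentrations and pressures converge in $L^2$ with rate $\ve$. Neither exponent can be improved, and no smallness of the data or spatial smoothness of the coefficients is needed. The existence interval is infinite if the cell is centrally symmetric or the osmotic coefficient is constant. In general the restriction on time cannot be dropped: for suitable cells the macroscopic solution blows up in finite time, although the mass of solute is conserved.
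\end{abstract}

\maketitle

\noindent{\it AMS subject classifications:} 35B27, 35B44, 35K61, 76M50, 76S05, 76D07

\section{Introduction}

Water and solutes move through a plant tissue along two interwoven networks. The porous cell walls form the \emph{apoplast}. The cell interiors, joined by plasmodesmata, form the \emph{symplast}. Water crosses the membrane between the two in response to the jumps of pressure and concentration, whereas solutes cross it with the help of transporter proteins. Thus the solute drives the flow and the flow carries the solute.

Chavarr\'{\i}a-Krauser and Ptashnyk \cite{CKP} derived a cell-scale model of this process and studied its homogenization, building on the analysis of Stokes--Darcy flow in \cite{AL}. Their limit is a Darcy law with an osmotic force, coupled to two convection--diffusion equations and to ordinary differential equations for the transporters. In their transport equations the velocity $v$ is replaced by a bounded cut-off $H_M(v)$, which is not part of the biophysical model. The cut-off addresses a real difficulty. The membrane lets water pass but holds the solute back, so the convective term does not cancel in the energy identity. Since the velocity depends on the concentrations, this term is cubic. Moreover, the energy estimate bounds the velocity only in $L^2$, which is too weak for a drift in three dimensions.

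Related models of plant biomechanics were homogenized in \cite{PP}, but we know of no work that removes the cut-off from the model of \cite{CKP} or gives a rate for it. For the Stokes equations alone, the sharp rate $\ve^{1/2}$ in Darcy's law is due to Shen \cite{Shen1}; see \cite{Loz} for rougher data and geometry. Rates for a thermally coupled flow past small holes were obtained under a smallness condition in \cite{PW}. Error estimates by unfolding were developed in \cite{Griso} and applied to reaction--diffusion systems in \cite{FMP}.

We treat the model without cut-off. Let $T^*\in(0,\infty]$ be the maximal existence time of the bounded solution of the macroscopic problem. Our main result, Theorem~\ref{main}, gives existence, uniform bounds and error estimates of orders $\ve^{1/2}$ and $\ve$ on $[0,T]$ for every $T<T^*$. Theorem~\ref{sharp} shows that both orders are optimal. It is natural to expect that the same holds for all $T$. Theorem~\ref{blow} shows that this is true for centrally symmetric cells and for a constant osmotic coefficient, and false in general. We do not decide whether the microscopic solution exists for all time when $\ve$ is fixed.

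The proofs start by eliminating the Stokes velocity cell by cell, which leaves a coercive problem for the two Darcy pressures. The key estimate is a Morrey bound, uniform in $\ve$, which makes the velocity a subcritical drift (Theorem~\ref{morrey}). It is obtained by the compactness method of Avellaneda and Lin \cite{AvL}, which was applied to Darcy's law in \cite{Shen2}. The step from order $\ve^{1/2}$ to order $\ve$ is a nonlinear version of the duality argument known for linear Neumann problems \cite{Suslina}. Blow-up is shown by the second-moment method of chemotaxis theory \cite{Nagai}. Blow-up of mass-conserving convection--diffusion equations with superquadratic flux was found in \cite{ABG,FG}. Our flux is quadratic, and we exploit a corner of the tissue; corners play a related role in \cite{FL}.

Section~\ref{model} recalls the model. Section~\ref{apriori} contains the estimates for the microscopic problem. The macroscopic equations, the error estimates and the two sharpness results are in Section~\ref{macro}. Auxiliary tools are collected in the Appendix.

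\section{Mathematical formulation of the microscopic model}\label{model}

The tissue $\Omega=(0,1)^3$ is tiled by the cells $\ve(k+Y)$, where $Y=(0,1)^3$, $k\in\Z^3$ and $1/\ve\in\mathbb N$. The cell interior $Y_z$ is a smooth domain with $\overline Y_z\subset Y$. Its boundary $\Gamma$, with outer normal $n$, is the membrane, and $Y_a=Y\setminus\overline Y_z$ is the wall. The open set $Y_{as}\subset Y_a$ is the part of the wall that also contains plasmodesmata. The symplast $Y_s$ is the interior of $\overline Y_z\cup\overline Y_{as}$. Up to a null set, $\Gamma$ consists of two nonempty relatively open sets: the interface $\Gamma_{as}$ with $Y_{as}$, and the remainder $\Gamma_z$.

For a rectangular box $Q$ of unit cells, let $Q_j$ be the interior of the union of the closed copies of $Y_j$ in $Q$. We assume that $Q_a$, $Q_s$ and $Q_{as}$ are Lipschitz sets and that $Q_a$ and $Q_s$ are connected. An example is a central ball $Y_z$ joined to the six faces of $Y$ by thin cylinders along the axes. The scaled sets in $\Omega$ are $\Omega_j^\ve$, $\Gamma^\ve$, $\Gamma_z^\ve$, $\Gamma_{as}^\ve$. A superscript $\ve$ on a periodic coefficient means evaluation at $y=x/\ve$.

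The flow equations of \cite{CKP} are
\begin{equation}\label{flow}
\begin{aligned}
-\ve^2\eta\Delta v_z^\ve+\nabla p_z^\ve&=0, & \dv v_z^\ve&=0 &&\text{in }\Omega_z^\ve,\\
v_a^\ve+K_a^\ve\nabla p_a^\ve&=0,& \dv v_a^\ve&=0&&\text{in }\Omega_a^\ve,\\
v_{sp}^\ve+K_{sp}^\ve\nabla p_{sp}^\ve&=0,&\dv v_{sp}^\ve&=0&&\text{in }\Omega_{as}^\ve.
\end{aligned}
\end{equation}
On $\Gamma^\ve$ put $u^\ve=c_s^\ve-c_a^\ve$, $j^\ve=v_a^\ve\cdot n$ and $\Pi^\ve=p_z^\ve-2\ve^2\eta(\Sy v_z^\ve\,n)\cdot n$, where $\Sy$ is the symmetric gradient. The transmission conditions are
\begin{equation}\label{trans}
\begin{aligned}
&\Pi^\ve-p_a^\ve=\ve(\kappa^\ve j^\ve+\delta^\ve u^\ve),\qquad v_z^\ve\times n=0&&\text{on }\Gamma^\ve,\\
&v_z^\ve\cdot n=j^\ve&&\text{on }\Gamma_z^\ve,\\
&\Pi^\ve=p_{sp}^\ve,\qquad v_z^\ve\cdot n=j^\ve+v_{sp}^\ve\cdot n&&\text{on }\Gamma_{as}^\ve.
\end{aligned}
\end{equation}
The outer normal component of $v_a^\ve$ equals $v_D$ on $\partial\Omega$, and that of $v_{sp}^\ve$ vanishes on $\partial\Omega_{as}^\ve\setminus\Gamma_{as}^\ve$. The symplastic velocity $v_s^\ve$ equals $v_z^\ve$ in $\Omega_z^\ve$ and $v_{sp}^\ve$ in $\Omega_{as}^\ve$.

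Throughout, $l\in\{a,s\}$ and $l'$ is the other index. The concentrations satisfy $c_l^\ve(0)=c_l^0$ and, for all $\phi\in H^1(\Omega_l^\ve)$,
\begin{equation}\label{conc}
\langle\partial_tc_l^\ve,\phi\rangle+\int_{\Omega_l^\ve}(D_l^\ve\nabla c_l^\ve-c_l^\ve v_l^\ve)\cdot\nabla\phi\,dx
=\int_{\Omega_l^\ve}F_l^\ve(t,x,c_l^\ve)\phi\,dx+\ve\int_{\Gamma^\ve}G_l^\ve(t,x,c_l^\ve,\vartheta^\ve)\phi\,dS,
\end{equation}
where $G_l=\beta_{l'}\vartheta_{b,l'}-\alpha_lc_l\vartheta_{f,l}$. This is the weak form used in \cite{CKP}, with $v_l^\ve$ in place of $H_M(v_l^\ve)$. The free and bound transporters $\vartheta^\ve=(\vartheta^\ve_{f,l},\vartheta^\ve_{b,l})_{l=a,s}$ start from $\vartheta^{\ve,0}$ and solve, at each point of $\Gamma^\ve$ and with $y=x/\ve$,
\begin{equation}\label{ode}
\begin{aligned}
\partial_t\vartheta_{f,l}&=R_l(t,y,\vartheta_{f,l})-\alpha_lc_l\vartheta_{f,l}+\beta_l\vartheta_{b,l}-\gamma_{f,l}\vartheta_{f,l},\\
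\partial_t\vartheta_{b,l}&=\alpha_lc_l\vartheta_{f,l}-(\beta_l+\gamma_{b,l})\vartheta_{b,l}.
\end{aligned}
\end{equation}

We use the unfolding operator $\cT\phi(x,y)=\phi(\ve[x/\ve]+\ve y)$ of \cite{CDG}, in the bulk and on $\Gamma^\ve$. The operator $\cM$ replaces a function on $\Omega$ by its mean on each cell. We write $\|\cdot\|_q$ for $L^q$ norms in space, $\|\cdot\|=\|\cdot\|_2$, $\Omega_T=(0,T)\times\Omega$, and $\BB_r$ for a ball of radius $r$. Constants $C$ may depend on the data and on $T$, but never on $\ve$.

\begin{assumption}\label{ass}
The following hold uniformly on bounded time intervals.
\begin{itemize}
\item $K_a(y)$, $K_{sp}(y)$, $D_l(t,y)$ are bounded, measurable, symmetric and uniformly elliptic, and $\partial_tD_l$ is bounded. Further, $\eta>0$, $\kappa,\delta\in L^\infty(\Gamma)$ and $\operatorname{ess\,inf}\kappa>0$.
\item $F_l$ and $R_l$ are measurable and uniformly Lipschitz in their last argument. The functions $F_l(t,y,0)$, $R_l(t,y,0)$, $\alpha_l$, $\beta_l$, $\gamma_{f,l}$, $\gamma_{b,l}$ of $(t,y)$ are bounded and nonnegative.
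\item $c_l^0\in H^1(\Omega)\cap L^\infty(\Omega)$ is nonnegative. The $\vartheta^{\ve,0}$ are nonnegative and uniformly bounded, and $\Theta_0^\ve:=\|\cT\vartheta^{\ve,0}-\vartheta^0\|_{L^2(\Omega\times\Gamma)}\to0$ for some $\vartheta^0$.
\item $v_D$ is the normal trace of a field $V_D\in H^1(\Omega)^3$ with $\dv V_D=0$. In particular $v_D\in L^4(\partial\Omega)$.
\end{itemize}
\end{assumption}

In \cite{CKP}, $\kappa$ and $\delta$ are constant on each of $\Gamma_z$ and $\Gamma_{as}$, $c_l^0\in H^2(\Omega)$, and the components of $\vartheta^{\ve,0}$ have the form $\vartheta_1(x)\vartheta_2(x/\ve)$. For such bounded data with $\vartheta_1\in H^1(\Omega)$ one has $\Theta_0^\ve\le C\ve$.

\section{Well-posedness and a priori estimates}\label{apriori}

We first rewrite the flow problem in terms of the pressures. Let
\[
Z=\{(w,j)\in H^1(Y_z)^3\times L^2(\Gamma):\ \dv w=0,\ w\times n=0\text{ on }\Gamma,\ j=w\cdot n\text{ on }\Gamma_z\},
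\]
with scalar product $2\eta\int_{Y_z}\Sy w:\Sy w'+\int_\Gamma\kappa jj'$. Since $|w|=|j|$ on $\Gamma_z$, Korn's inequality shows that this defines the norm of $H^1\times L^2$, up to equivalence. Put
\[
X=H^1(Y_a)\times H^1(Y_{as}),\qquad \cH=L^2(Y_a)^3\times L^2(Y_{as})^3\times Z,
\]
and write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and norm of $\cH$. For $\Phi=(\phi_a,\phi_{sp})\in X$ and $u\in L^2(\Gamma)$ define $\cN\Phi,\mathcal Su\in Z$ by
\begin{equation}\label{defN}
(\cN\Phi,(w,j))_Z=\int_\Gamma\phi_aj+\int_{\Gamma_{as}}\phi_{sp}(w\cdot n-j),\qquad(\mathcal Su,(w,j))_Z=\int_\Gamma\delta uj,
\end{equation}
and set
\[
\cD\Phi=(\nabla\phi_a,\nabla\phi_{sp},\cN\Phi),\qquad \cG u=(0,0,\mathcal Su),\qquad \KK=\operatorname{diag}(K_a,K_{sp},I).
\]
A function $\phi$ on $Y$ is identified with $(\phi,\phi)$. Then $\cD1=0$. Taking $w=0$ in \eqref{defN} gives $\|\phi_a-\phi_{sp}\|_{L^2(\Gamma_{as})}\le C|\cD\Phi|$. Every component of $Y_{as}$ borders on $\Gamma_{as}$, because $Y_s$ is connected. Hence, for every box $Q$,
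\begin{equation}\label{poinc}
\inf_{a\in\R}\|\Phi-a\|^2_{X(Q)}\le C_Q\sum_{k+Y\subset Q}|\cD\Phi(k+\cdot)|^2,
\end{equation}
where $X(Q)=H^1(Q_a)\times H^1(Q_{as})$.

We call this the \emph{flow setting}. There are also two \emph{diffusion settings}, with $X=H^1(Y_l)$, $\cH=L^2(Y_l)^3$ and $\cD=\nabla_y$, in which \eqref{poinc} is Poincar\'e's inequality. In each setting $X_\#$ is the space of periodic elements, $X^\ve$ is the corresponding space on the scaled sets in $\Omega$, and
\[
\De\Phi=\ve^{-1}\cD(\cT\Phi)\in L^2(\Omega;\cH).
\]
In the diffusion settings $\De\phi=\cT\nabla\phi$. The extension operator $E:X^\ve\to H^1(\Omega)$ is given by Lemma~\ref{ext}.

Let $P^\ve=(p_a^\ve,p_{sp}^\ve)$ and $\cV^\ve=(\cT v_a^\ve,\cT v_{sp}^\ve,(\cT v_z^\ve,\cT j^\ve))$. Test the Stokes equations in each cell with elements of $Z$, and the Darcy equations with $\Phi\in X^\ve$. Then \eqref{flow}, \eqref{trans} and the boundary conditions become
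\begin{equation}\label{weak}
\cV^\ve=-\KK\De P^\ve-\cG\cT u^\ve,\qquad \int_\Omega(\cV^\ve,\De\Phi)\,dx=\int_{\partial\Omega}v_D\phi_a\,dS\quad\text{for all }\Phi\in X^\ve.
\end{equation}
The last integral equals $\int_\Omega V_D\cdot\nabla E\Phi$. By the Lax--Milgram lemma, \eqref{weak} has a unique solution with $\int_{\Omega_a^\ve}p_a^\ve=0$. It is affine in $u^\ve$, and
\begin{equation}\label{energy}
\|\cV^\ve\|+\|\De P^\ve\|\le C\big(\|\cT u^\ve\|_{L^2(\Omega\times\Gamma)}+\|V_D\|\big).
\end{equation}
The pressure $p_z^\ve$ is the Lagrange multiplier of the constraint $\dv w=0$ in $Z$. It is unique, because $\dv$ maps $\{w\in H^1(Y_z)^3:w\times n=0\}$ onto $L^2(Y_z)$. In each cell and for each constant $a$ it satisfies
\begin{equation}\label{pz}
\|\cT p_z^\ve-a\|_{L^2(Y_z)}\le C\big(\|\cT P^\ve-a\|_X+\ve\|\cT u^\ve\|_{L^2(\Gamma)}\big).
\end{equation}
Integration by parts in the Darcy terms recovers the mixed formulation of \cite{CKP}.

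\begin{definition}
A \emph{bounded solution} on $[0,T]$ consists of nonnegative bounded functions $c_l^\ve\in L^2(0,T;H^1(\Omega_l^\ve))\cap H^1(0,T;H^1(\Omega_l^\ve)')$ and $\vartheta^\ve$ which satisfy \eqref{conc}, \eqref{ode} and the initial conditions, the flow being given by \eqref{weak} for almost every $t$.
\end{definition}

\subsection{Cell problems and averaging}

In any of the three settings, call $\sigma\in\cH$ \emph{solenoidal} if $(\sigma,\cD\Phi)=0$ for all $\Phi\in X_\#$. Define $\langle\sigma\rangle\in\R^3$ by $\langle\sigma\rangle_i=(\sigma,\cD y_i)$. In the flow setting this is the integral over $Y$ of the sum of the three velocities, by \eqref{defN}.

By \eqref{poinc} there are $\pi^0,\dots,\pi^3\in X_\#$, unique up to constants, for which
\begin{equation}\label{cellflow}
W^i=\KK\cD(y_i+\pi^i)\quad(i=1,2,3),\qquad W^0=-\KK\cD\pi^0-\cG1
\end{equation}
are solenoidal. Put $K\ee_i=\langle W^i\rangle$ and $M=\langle W^0\rangle$. Since $K_{ij}=(\KK^{-1}W^i,W^j)$, the matrix $K$ is symmetric and positive definite. For $\nu=0,\dots,3$, let $w_a^\nu$ and $w_s^\nu$ be the apoplastic and symplastic velocities contained in $W^\nu$.

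In the diffusion settings, choose periodic $\omega_l^i(t)$ and $z_l^\nu(t)$ so that
\begin{equation}\label{celldiff}
\sigma_l^i=D_l(\ee_i+\nabla\omega_l^i),\qquad\tau_l^\nu=w_l^\nu-D_l\nabla z_l^\nu
\end{equation}
are solenoidal, and normalize them by
\begin{equation}\label{normal}
\int_{Y_l}(y_i-\tfrac12+\omega_l^i)\,dy=\int_{Y_l}z_l^\nu\,dy=0.
\end{equation}
Put $A_l\ee_i=\langle\sigma_l^i\rangle$ and $b_l^\nu=\langle\tau_l^\nu\rangle$. The matrices $A_l$ are symmetric and positive definite. The functions $\omega_l^i$, $z_l^\nu$ (with values in $H^1$), $A_l$ and $b_l^\nu$ are Lipschitz in $t$.

Let $\Omega_{bl}^\ve$ be the union of the cells within distance $R_0\ve$ of $\partial\Omega$, where $R_0$ is a large absolute constant. Then $\|f\|_{L^2(\Omega_{bl}^\ve)}\le C\ve^{1/2}\|f\|_{H^1(\Omega)}$. We set
\[
[\Phi]=\ve\|\De\Phi\|+\ve^{1/2}\|\De\Phi\|_{L^2(\Omega_{bl}^\ve;\cH)}\le2\ve^{1/2}\|\De\Phi\|.
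\]

\begin{lemma}\label{avg}
If $\sigma$ is solenoidal, $f\in H^1(\Omega)$ and $\Phi\in X^\ve$, then
\[
\Big|\int_\Omega f\,(\sigma,\De\Phi)\,dx-\int_\Omega f\,\langle\sigma\rangle\cdot\nabla E\Phi\,dx\Big|\le C|\sigma|\,\|f\|_{H^1}[\Phi].
\]
\end{lemma}

\begin{proof}
Assume $|\sigma|=1$. Replacing $f$ by $\cM f$ costs at most $C\ve\|\nabla f\|\|\De\Phi\|$. Let $f_k$ be the mean of $f$ on cell $k$, and let $\Phi_k=\Phi(\ve(k+\cdot))$. A cell that does not touch $\partial\Omega$ contributes $\ve^2f_kL\Phi_k$, where
\[
L\Psi=(\sigma,\cD\Psi)-\langle\sigma\rangle\cdot\int_Y\nabla E\Psi\,dy
\]
and $E$ acts at unit scale. This functional is bounded on the box of $27$ cells around $Y$. Since $E$ commutes with lattice translations and preserves constants, $L$ vanishes on $X_\#$ and on the coordinates $y_i$.

Take $\chi\in C_c^\infty(\R^3)$ with $\sum_{m\in\Z^3}\chi(\cdot+m)=1$. The function $\sum_m(\chi\Psi)(\cdot+m)$ is periodic, so
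\[
L\Psi=\sum_mL\big(\chi(\cdot+m)(\Psi-\Psi(\cdot+m))\big),
\]
and only finitely many terms are nonzero. Each $\Psi-\Psi(\cdot+m)$ is a finite signed sum of translates of the differences $\Psi(\cdot+\ee_i)-\Psi$. Hence
\[
L\Psi=\sum_{i=1}^3L_i\big(\Psi(\cdot+\ee_i)-\Psi\big)
\]
with functionals $L_i$ that are bounded on $X(Q)$ for a fixed box $Q$. The choice $\Psi=y_i$ gives $L_i1=0$. By \eqref{poinc}, $|L_i\Phi_k|$ is therefore at most $C\ve$ times the sum of $|\De\Phi|$ over the cells of $\ve(k+Q)$.

Now sum by parts over the cells whose distance from $\partial\Omega$ exceeds a suitable fixed multiple of $\ve$. The interior terms $\ve^2(f_{k-\ee_i}-f_k)L_i\Phi_k$ add up to at most $C\ve\|\nabla f\|\|\De\Phi\|$. The boundary terms, and the cells that were left out, contribute at most $C\|f\|_{L^2(\Omega_{bl}^\ve)}\|\De\Phi\|_{L^2(\Omega_{bl}^\ve;\cH)}$.
\end{proof}

Fix $\varphi\in C_c^\infty(\Omega)$ with integral one, and let $Jf(x)=\int_\Omega f((1-\ve)x+\ve z)\varphi(z)\,dz$. The kernel of $J$ is smooth on the scale $\ve$, has integral one, and is compactly supported in $\Omega\cap\BB_{2\ve}(x)$. Poincar\'e's inequality, H\"older's inequality and integration by parts give, in the norm of $L^2(\Omega;W^{1,\infty}(Y))$,
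\begin{equation}\label{J}
\begin{gathered}
\|\cT Jf-\cM f\|\le C\ve\|\nabla f\|,\qquad\|\cT Jf\|\le C\min\{\|f\|,\ve^{-1/2}\|f\|_{3/2}\},\\
\|\cT J\partial_if\|\le C\ve^{-1}\|f\|.
\end{gathered}
\end{equation}
Given $\phi\in H^2(\Omega)$ and a finite sum $\phi^1=\sum f_\nu(x)\chi^\nu(y)$ with $f_\nu\in H^1(\Omega)$ and $\chi^\nu\in X_\#$, we call
\[
\Phi=\phi+\ve\sum(Jf_\nu)\,\chi^\nu(x/\ve)\in X^\ve
\]
the \emph{approximant} of $(\phi,\phi^1)$.

\begin{lemma}\label{app}
Let $N=\|\phi\|_{H^2}+\sum\|f_\nu\|_{H^1}\|\chi^\nu\|_X$, and let $\bar y$ be the centre of $Y$. Then
\begin{gather}
\big\|\cT\Phi-\cM\phi-\ve\big(\cM\nabla\phi\cdot(y-\bar y)+\cM\phi^1\big)\big\|_{L^2(\Omega;X)}\le C\ve^2N,\label{app1}\\
\Big\|\De\Phi-\sum_i\partial_i\phi\,\cD y_i-\cD\phi^1\Big\|+[\Phi]\le C\ve N.\label{app2}
\end{gather}
\end{lemma}

\begin{proof}
Poincar\'e's inequality, applied twice in each cell, handles $\phi$. The first bound in \eqref{J} handles the other terms, since $X$ is a module over $W^{1,\infty}(Y)$. This gives \eqref{app1}. Applying $\ve^{-1}\cD$ gives the first part of \eqref{app2}. The bound for $[\Phi]$ then follows from the estimate for $H^1$ functions on $\Omega_{bl}^\ve$.
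\end{proof}

\subsection{Estimates for the velocities}

\begin{theorem}\label{morrey}
There is $\lambda\in(1,2)$ such that, for every $u^\ve\in L^\infty(\Gamma^\ve)$, the solution of \eqref{weak} satisfies
\[
\int_{\BB_r\cap\Omega_l^\ve}|v_l^\ve|^2\,dx\le C\big(1+\|u^\ve\|_\infty\big)^2r^\lambda\qquad\text{for all balls of radius }r\le1.
\]
Moreover $\int_{\BB_r\cap Y_l}|w_l^\nu|^2\,dy\le Cr^\lambda$.
\end{theorem}

\begin{proof}
Put $m=1+\|u^\ve\|_\infty$. Let $\varsigma\in(0,1/2)$ be an exponent for which Lemma~\ref{DGN} holds in all the cases used below, and let $\lambda=1+\varsigma$.

\emph{Step 1: inside one cell.} Rescale a cell and its neighbours in $\Omega$ to a box $Q$ of unit cells, dividing the pressures by $\ve$. Let $\Lambda$ be the sum of $m$, of $|\cD P|$ over the cells of $Q$, and of the $L^4$ norm of the rescaled $v_D$ on the part of $\partial Q$ that comes from $\partial\Omega$. In each cell of $Q$, $(v_z,j)$ is bounded in $Z$ by $C\Lambda$. Hence $v_z$ is bounded by $C\Lambda$ in $L^6(Y_z)$ and in $L^4(\Gamma)$. On $\Gamma_z$ we have $j=v_z\cdot n$. Testing with $(0,j')\in Z$ shows that
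\[
\kappa j=p_{sp}-p_a-\delta u\quad\text{on }\Gamma_{as}.
\]
By \eqref{poinc} and the trace theorem, $\|j\|_{L^4(\Gamma)}\le C\Lambda$.

Thus $p_a$ and $p_{sp}$ solve scalar conormal problems whose boundary data $j$, $v_D$ and $v_z\cdot n-j$ are bounded in $L^4$ by $C\Lambda$. Apply Lemma~\ref{DGN} to them, after subtracting a constant, and H\"older's inequality to $v_z$. In the central cell this gives
\begin{equation}\label{onecell}
\int_{\BB_r\cap Y_l}|v_l|^2\le C\Lambda^2r^\lambda,\qquad r\le1.
\end{equation}
The same argument applies to the periodic solutions \eqref{cellflow} and proves the last claim of the theorem.

\emph{Step 2: decay for the homogeneous problem.} Let $\Sigma$ be a nonempty union of faces of $\Omega$. Let $X_\Sigma^\ve$ be the closure in $X^\ve$ of the elements that vanish near $\Sigma$. We claim that there is $C_0$ with the following property. For each $\rho<1/16$ there is $\ve_1>0$ such that, if $\ve\le\ve_1$, $\operatorname{dist}(x_0,\Sigma)\ge1/4$ and $\int(\KK\De P,\De\Phi)=0$ for all $\Phi\in X_\Sigma^\ve$, then
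\begin{equation}\label{decay}
\|\De P\|_{L^2(\BB_\rho(x_0)\cap\Omega;\cH)}\le C_0\rho^{1/2+\varsigma}\|\De P\|.
\end{equation}

It suffices to bound the upper limit of the left side along any sequence with $\ve\to0$, $\|\De P\|=1$, $\int EP=0$ and centres tending to some $x_0\in\overline\Omega$. By Lemma~\ref{ext}, along a subsequence $EP\rightharpoonup h$ in $H^1(\Omega)$ and $\cT P\to h$ in $L^2(\Omega;X)$, with $\|h\|_{H^1}\le C$. Let $\phi$ be smooth and vanish near $\Sigma$. Test with the approximant of $(\phi,\sum\partial_i\phi\,\pi^i)$. Lemmas~\ref{app} and~\ref{avg} give
\[
0=\sum_i\int_\Omega\partial_i\phi\,(W^i,\De P)+O(\ve)\longrightarrow\int_\Omega K\nabla\phi\cdot\nabla h.
\]
By Lemma~\ref{DGN}, $|h-a|\le C\rho^\varsigma$ in $\BB_{3\rho}(x_0)\cap\Omega$, where $a=h(x_0)$.

Take a cut-off function $0\le\chi\le1$, equal to one on $\BB_{2\rho}(x_0)$, supported in $\BB_{3\rho}(x_0)$, with $|\nabla\chi|\le2/\rho$. On the cells that meet its support,
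\[
\big|\De(\chi^2(P-a))-(\cM\chi)^2\De P\big|\le C\rho^{-1}(\cM\chi+\ve/\rho)\|\cT P-a\|_X.
\]
Testing with $\chi^2(P-a)$ therefore yields
\[
\limsup\|(\cM\chi)\De P\|\le C\rho^{-1}\|h-a\|_{L^2(\BB_{3\rho}(x_0)\cap\Omega)}\le C\rho^{1/2+\varsigma},
\]
with $C$ independent of $\rho$. This proves \eqref{decay}.

\emph{Step 3: iteration.} Fix $x_0\in\overline\Omega$ and put $\omega(R)=\|\De P^\ve\|_{L^2(\BB_R(x_0)\cap\Omega;\cH)}$. Assume $\ve_1\le1/4$, and let $4\ve/\ve_1\le R\le1$. Choose a cube $Q\subset\Omega$ made of cells, with side $r\in[R/4,R/2]$, such that $x_0\in\overline Q$ and the union $\Sigma$ of its faces not contained in $\partial\Omega$ has distance at least $r/4$ from $x_0$. For $\Phi$ on $Q$ vanishing near $\Sigma$, the scale-invariant embedding of $H^1$ into $L^4(\partial Q)$ gives
\[
\Big|\int_Q(\cG\cT u^\ve,\De\Phi)\Big|+\Big|\int_{\partial\Omega\cap\partial Q}v_D\phi_a\Big|\le C\big(mr^{3/2}+r\|v_D\|_4\big)\|\De\Phi\|_{L^2(Q;\cH)}.
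\]
So on $Q$ the pressure $P^\ve$ differs by at most $Cmr$, in the norm $\|\De\cdot\|$, from a solution of the homogeneous problem. Rescale $Q$ to the unit cube and use \eqref{decay}. This gives
\[
\omega(\rho R/4)\le C_0\rho^{1/2+\varsigma}\omega(R)+CmR.
\]
Fix $\rho$ with $C_0\rho^{1/2+\varsigma}\le\frac12(\rho/4)^{\lambda/2}$. Since $\lambda<2$ and $\omega\le Cm$ by \eqref{energy}, iteration gives $\omega(R)\le CmR^{\lambda/2}$ for all $R\ge\ve$. By \eqref{weak}, this proves the theorem for $r\ge\ve$.

Finally, the rescaled $v_D$ has $L^4$ norm at most $C\ve^{-1/2}$. So in Step~1 we have $\Lambda^2\le Cm^2\ve^{\lambda-3}$, and scaling \eqref{onecell} back gives the result for $r\le\ve$.
\end{proof}

From now on $\theta=(3-\lambda)/2\in(0,1)$. The measure $\ve\,dS$ on $\Gamma^\ve$ also gives mass at most $Cr^\lambda$ to balls of radius $r$. Lemmas~\ref{ext} and~\ref{trace} therefore give, for $\phi\in H^1(\Omega_l^\ve)$,
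\begin{equation}\label{form}
\|\phi v_l^\ve\|+\|\cT\phi\|_{L^2(\Omega\times\Gamma)}\le C(1+\|u^\ve\|_\infty)\|\phi\|^{1-\theta}\|\phi\|_{H^1}^\theta.
\end{equation}
In the same way, using Lemma~\ref{DGN} for $y_i+\omega_l^i$, we have for $\phi\in H^1(Y_l)$
\begin{equation}\label{mult}
\|\phi\,w_l^\nu\|_{L^2(Y_l)}+\|\phi\,(\ee_i+\nabla\omega_l^i)\|_{L^2(Y_l)}\le C\|\phi\|_{H^1(Y_l)}.
\end{equation}

\subsection{Existence and estimates for the concentrations}

For $B\ge1$ let $\hat c=\min\{\max\{c,0\},B\}$. In the \emph{$B$-problem}, $c_l^\ve$ is replaced by $\hat c_l^\ve$ in $u^\ve$, in the convective flux, in $F_l$ and $G_l$, and in \eqref{ode}. This is only a tool: we shall show that the truncation is inactive. Define a measure $\mu_l=\mu_{l,t}\,dt$ by
\[
\mu_{l,t}=(1+|v_l^\ve|^2)\,dx|_{\Omega_l^\ve}+\ve\,dS|_{\Gamma^\ve}.
\]
By Theorem~\ref{morrey}, $\mu_{l,t}(\BB_r)\le\Lambda r^\lambda$ with $\Lambda\le CB^2$.

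\begin{theorem}\label{trunc}
The $B$-problem has a unique solution on $[0,T]$. It satisfies $c_l^\ve\ge0$, and $0\le\vartheta^\ve\le C$ with $C$ independent of $B$. There is $\gamma_0>0$ such that, for $\ell\ge\|c_l^0\|_\infty$ and $\tau\le T$,
\begin{equation}\label{sup}
\operatorname*{ess\,sup}_{(0,\tau)\times\Omega_l^\ve}c_l^\ve\le\ell+C_\Lambda B\,\mu_l(\{t<\tau,\ c_l^\ve>\ell\})^{\gamma_0},
\end{equation}
where $C_\Lambda$ depends on $B$ only through $\Lambda$.
\end{theorem}

\begin{proof}
Given $\bar c_l\in L^2(0,T;H^1(\Omega_l^\ve))$, insert its truncation into \eqref{ode} and \eqref{weak}. The system \eqref{ode} preserves nonnegativity. Adding its equations gives $\partial_t(\vartheta_{f,l}+\vartheta_{b,l})\le C(1+\vartheta_{f,l})$, and so $\vartheta\le C$. Now solve the linear problem \eqref{conc} in which the convective flux and the right side are evaluated at these data. This defines a map $\bar c\mapsto c$.

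Let $w$ be the difference of two arguments, and put $f=\|w\|^{1-\theta}\|w\|_{H^1}^\theta$. By \eqref{energy} and \eqref{form}, the two convective fluxes differ by at most $C_Bf$ in $L^2$. The two sets of transporters differ by at most $C_B\int_0^tf$ in $L^2(\ve\,dS)$. In the norm
\[
\Big(\int_0^Te^{-2Lt}\big(L\|w\|^2+\|\nabla w\|^2\big)\,dt\Big)^{1/2},
\]
the energy estimate thus gives the Lipschitz constant $C_BL^{-(1-\theta)/2}$ for large $L$. So the map is a contraction and has a unique fixed point. Where $c_l^\ve<0$, the convective flux vanishes and $F_l,G_l\ge0$. Testing with the negative part shows that $c_l^\ve\ge0$.

Let $a(\ell)$ be the measure appearing in \eqref{sup}, and test with $w=(c_l^\ve-\ell)_+$. Since $\hat c_l^\ve\le B$, $F_l\le CB$ and $G_l\le C$, we obtain
\[
\sup_{t<\tau}\|w\|^2+\int_0^\tau\|w\|_{H^1}^2\,dt\le CB^2a(\ell).
\]
Apply Lemma~\ref{trace} to $Ew$ with $q=(4+2\lambda)/3\in(2,2\lambda)$, for which $q\theta_q=2$. For $\ell'>\ell$ it gives
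\[
(\ell'-\ell)^qa(\ell')\le\int_0^\tau\!\!\int w^q\,d\mu_l\le C\Lambda B^qa(\ell)^{q/2}.
\]
Since $q/2>1$, Stampacchia's iteration \cite[Ch.~II, Lemma~B.1]{KS} shows that $a(\ell')=0$ for $\ell'=\ell+C\Lambda^{1/q}Ba(\ell)^{1/2-1/q}$. This is \eqref{sup}.
\end{proof}

A bounded solution solves the $B$-problem for all large $B$. Bounded solutions are therefore unique.

\section{Derivation of the macroscopic equations}\label{macro}

Put $u=c_s-c_a$, $g_0=u$, $g_i=-\partial_ip$ and $b_l=\sum_{\nu=0}^3g_\nu b_l^\nu$. The macroscopic problem consists of the Darcy problem
\begin{equation}\label{darcy}
v+K\nabla p=M(c_s-c_a),\quad\dv v=0\ \text{ in }\Omega,\qquad v\cdot n=v_D\ \text{ on }\partial\Omega,\qquad\int_\Omega p=0,
\end{equation}
the transport equations
\begin{equation}\label{mconc}
\begin{gathered}
|Y_l|\partial_tc_l-\dv(A_l\nabla c_l-c_lb_l)=\int_{Y_l}F_l(t,y,c_l)\,dy+\int_\Gamma G_l(t,y,c_l,\vartheta)\,dS\quad\text{in }\Omega,\\
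(A_l\nabla c_l-c_lb_l)\cdot n=0\ \text{ on }\partial\Omega,\qquad c_l(0)=c_l^0,
\end{gathered}
\end{equation}
and the system \eqref{ode} on $\Omega\times\Gamma$ with initial value $\vartheta^0$. Bounded solutions are defined as before. The two-scale fields are
\[
\cV^0=\sum_\nu g_\nu W^\nu,\qquad v_l^0=\sum_\nu g_\nu w_l^\nu,\qquad c_l^1=\sum_i\partial_ic_l\,\omega_l^i+c_l\sum_\nu g_\nu z_l^\nu .
\]
These are the equations of \cite{CKP} without $H_M$, with one difference. The osmotic cell problem is posed there without a component in $Y_{as}$. We keep this component in $W^0$, because the conditions \eqref{trans} on $\Gamma_{as}$ involve it.

\subsection{Solvability of the macroscopic problem}

Let
\[
\cW_T=H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))\cap C([0,T];H^1(\Omega)).
\]

\begin{theorem}\label{mexist}
There is $T^*\in(0,\infty]$ such that the macroscopic problem has a unique bounded solution on $[0,T]$ for each $T<T^*$, and $c_l\in\cW_T$. If $T^*<\infty$, then $\|c\|_{L^\infty(\Omega_T)}\to\infty$ as $T\uparrow T^*$.
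\end{theorem}

\begin{proof}
The field $g$ is an affine function of $u$, continuous in $L^2$. Lemmas~\ref{DGN} and~\ref{H2}, applied to \eqref{darcy}, give
\begin{equation}\label{g}
\int_{\BB_r\cap\Omega}|g|^2\le C(1+\|u\|_\infty)^2r^\lambda,\qquad\|g\|_{H^1}\le C(1+\|u\|_{H^1}).
\end{equation}
Hence the proof of Theorem~\ref{trunc} applies to the macroscopic $B$-problem, with $\mu_l=(1+|b_l|^2)\,dx\,dt$. Take $\ell=\|c^0\|_\infty$ and $B=\ell+1$. The measure in \eqref{sup} is at most $C_B\tau$, so the truncation is inactive up to a time that is controlled by the suprema of the initial data. Since $\vartheta$ is bounded a priori, restarting gives $T^*$ and the blow-up alternative.

For the regularity, fix $T<T^*$ and $B\ge1+\|c\|_{L^\infty(\Omega_T)}$. Let $c^{(n)}$ be the iterates of the contraction, starting from $0$. They converge to $c$ in $L^2(0,T;H^1)$, so it suffices to bound them in $\cW_T$. Suppose that $c^{(n)}\in\cW_T$. We drop the index $l$ and write $H=\hat c^{(n)}b$ for the convective flux of $c^{(n)}$. For $L\ge1$ define $\psi(t)$ by
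\[
\int_\Omega L\psi\phi+A\nabla\psi\cdot\nabla\phi=\int_\Omega H\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Omega).
\]
Since $\|H\|\le C$, we have $L^{1/2}\|\psi\|+\|\nabla\psi\|\le C$. By \eqref{g} and Lemma~\ref{trace},
\[
\|H\|_{H^1}\le C\big(1+\|c^{(n)}\|_{H^1}^{1-\theta}\|c^{(n)}\|_{H^2}^\theta\big).
\]
Lemma~\ref{H2} then gives $\|\psi\|_{L^2(0,T;H^2)}\le C_L+C\|c^{(n)}\|_{\cW_T}^\theta$.

To estimate $\partial_t\psi$, let $\phi$ solve $L\phi-\dv(A(t')\nabla\phi)=f$ with zero conormal derivative and $\|f\|=1$. Then $\|\nabla\phi\|\le CL^{-1/2}$ and $\|\nabla\phi\|_{H^1}\le C$. So $\|\nabla\phi\|+\||b(t)|\nabla\phi\|\le CL^{-(1-\theta)/2}$, again by Lemma~\ref{trace}. In the identity
\[
\int(\psi(t')-\psi(t))f=\int\big(H(t')-H(t)-(A(t')-A(t))\nabla\psi(t)\big)\cdot\nabla\phi
\]
we write
\[
H(t')-H(t)=\hat c^{(n)}(t')\big(b(t')-b(t)\big)+b(t)\big(\hat c^{(n)}(t')-\hat c^{(n)}(t)\big).
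\]
This yields
\[
\|\psi(t')-\psi(t)\|\le CL^{-(1-\theta)/2}\big(|t'-t|+\|c^{(n)}(t')-c^{(n)}(t)\|\big).
\]

Now $c^{(n+1)}-\psi$ solves a problem of the form \eqref{heat}. Its initial value is bounded in $H^1$, and its right side is $L\psi-|Y_l|\partial_t\psi$ plus a bounded function. Hence
\[
\|c^{(n+1)}\|_{\cW_T}\le C_L+C\|c^{(n)}\|_{\cW_T}^\theta+CL^{-(1-\theta)/2}\|c^{(n)}\|_{\cW_T},
\]
with $C$ independent of $L$. For large $L$ the iterates are bounded.
\end{proof}

\subsection{Error estimates}

We begin with the flow at a fixed time.

\begin{lemma}\label{ferr}
Let $P^\ve$ solve \eqref{weak} with any $u^\ve\in L^2(\Gamma^\ve)$, and let $p$ solve \eqref{darcy} with $u\in H^1(\Omega)$. Put $d=\|\cT u^\ve-u\|_{L^2(\Omega\times\Gamma)}$. Then, for all $f\in H^1(\Omega)$ and $\xi\in\cH$,
\begin{gather}
\|\cV^\ve-\cV^0\|\le C(\ve^{1/2}+d),\label{f1}\\
\Big|\int_\Omega f\,(\cV^\ve-\cV^0,\xi)\,dx\Big|\le C|\xi|\big(d\|f\|+(\ve+\ve^{1/2}d)\|f\|_{H^1}\big),\label{f2}\\
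\|p_a^\ve-p\|_{L^2(\Omega_a^\ve)}+\|p_{sp}^\ve-p\|_{L^2(\Omega_{as}^\ve)}+\|p_z^\ve-p\|_{L^2(\Omega_z^\ve)}\le C(\ve+d),\label{f3}
\end{gather}
where $C$ depends on a bound for $\|u\|_{H^1}$.
\end{lemma}

\begin{proof}
Let $\tilde P$ be the approximant of $(p,\sum\partial_ip\,\pi^i+u\pi^0)$, and let $\Xi=P^\ve-\tilde P$. By \eqref{app2}, \eqref{cellflow} and \eqref{weak},
\begin{equation}\label{VXi}
\|\cV^\ve-\cV^0+\KK\De\Xi\|\le C(\ve+d).
\end{equation}
We have $\langle\cV^0\rangle=v$, and $\int v\cdot\nabla E\Phi=\int_{\partial\Omega}v_D\phi_a$ because $E\Phi=\phi_a$ on $\partial\Omega$. Lemma~\ref{avg} and \eqref{weak} thus give $|\int(\cV^\ve-\cV^0,\De\Phi)|\le C[\Phi]$. Therefore
\begin{equation}\label{Xi}
\Big|\int_\Omega(\KK\De\Xi,\De\Phi)\Big|\le C\big([\Phi]+d\|\De\Phi\|\big).
\end{equation}
The choice $\Phi=\Xi$ gives $\|\De\Xi\|\le C(\ve^{1/2}+d)$, and \eqref{f1} follows.

Let $|\xi|=1$, and write $\xi=\KK\cD\pi+\sigma$ with $\pi\in X_\#$ and $\sigma$ solenoidal. Let $q$ have mean zero and satisfy $\int(K\nabla q-f\langle\sigma\rangle)\cdot\nabla\phi=0$ for all $\phi\in H^1(\Omega)$. Then $\|\nabla q\|\le C\|f\|$ and $\|q\|_{H^2}\le C\|f\|_{H^1}$. Let $\Psi$ be the approximant of $(q,\sum\partial_iq\,\pi^i+f\pi)$. Up to an error $C\ve\|f\|_{H^1}$, the field $\KK\De\Psi-f\xi$ equals $\sum\partial_iq\,W^i-f\sigma$. Lemma~\ref{avg} gives
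\[
\Big|\int_\Omega(\KK\De\Psi-f\xi,\De\Xi)\Big|\le C\ve^{1/2}\|f\|_{H^1}\|\De\Xi\|.
\]
Use \eqref{Xi} with $\Phi=\Psi$, noting that $[\Psi]\le C\ve\|f\|_{H^1}$ and $\|\De\Psi\|\le C(\|f\|+\ve\|f\|_{H^1})$. We obtain
\begin{equation}\label{dualXi}
\Big|\int_\Omega f\,(\xi,\De\Xi)\Big|\le C\big(d\|f\|+(\ve+\ve^{1/2}d)\|f\|_{H^1}\big).
\end{equation}
Applied to $\KK\xi$ and combined with \eqref{VXi}, this is \eqref{f2}.

Finally, apply \eqref{dualXi} and Lemma~\ref{avg} with $\xi=W^i$. Since $K$ is invertible, they give $\|\nabla E\Xi\|_{H^{-1}}\le C(\ve+d)$. By Ne\v{c}as' inequality, $E\Xi$ is within $C(\ve+d)$ of a constant $a$ in $L^2$. By Lemma~\ref{ext} and \eqref{app1},
\[
\|\cT P^\ve-p-a\|_{L^2(\Omega;X)}\le C(\ve+d).
\]
Integration over $\Omega\times Y_a$ shows that $|a|\le C(\ve+d)$. Together with \eqref{pz}, this proves \eqref{f3}.
\end{proof}

For the concentrations we modify the approximants so that they have the correct mean in every cell. This allows us to work with time derivatives that are only in $L^2$.

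\begin{lemma}\label{papp}
Let $c\in\cW_\tau$ and $h_\nu\in L^2(0,\tau;H^1)\cap H^1(0,\tau;L^{3/2})$ for $\nu=0,\dots,3$. Put $c^1=\sum\partial_ic\,\omega_l^i+\sum h_\nu z_l^\nu$ and
\[
N(t)=\|c\|_{H^2}+\|\partial_tc\|+\|h\|_{H^1}+\|\partial_th\|_{3/2}.
\]
There is $\tilde c\in L^2(0,\tau;H^1(\Omega_l^\ve))\cap H^1(0,\tau;L^2(\Omega_l^\ve))$, with $\tilde c(t)$ depending linearly on $(c(t),h(t))$, such that for all $\phi\in H^1(\Omega_l^\ve)$
\begin{gather}
\|\cT\tilde c-\cM c\|_{L^2(\Omega;H^1(Y_l))}\le C\ve(\|c\|_{H^1}+\|h\|),\label{p1}\\
\|\De\tilde c-\nabla c-\nabla_yc^1\|+[\tilde c]\le C\ve N,\label{p2}\\
\Big|\int_{\Omega_l^\ve}\partial_t\tilde c\,\phi-|Y_l|\int_\Omega\partial_tc\,E\phi\Big|\le CN[\phi],\label{p3}\\
\Big|\int_\Omega\Big(D_l\De\tilde c-\sum h_\nu w_l^\nu,\De\phi\Big)-\int_\Omega\Big(A_l\nabla c-\sum h_\nu b_l^\nu\Big)\cdot\nabla E\phi\Big|\le CN[\phi].\label{p4}
\end{gather}
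\end{lemma}

\begin{proof}
Let $c^\sharp$ be the approximant of $(c,c^1)$. Let $\cM_l$ denote the mean over the part of each cell that lies in $\Omega_l^\ve$. Fix $\varphi_l\in C_c^\infty(Y_l)$ with mean one on $Y_l$, extend it periodically, and set
\[
\tilde c=c^\sharp+\varphi_l(x/\ve)\,(\cM c-\cM_lc^\sharp).
\]
Then \eqref{p1} follows from \eqref{J}. By \eqref{app1} and the normalization \eqref{normal}, $\|\cM c-\cM_lc^\sharp\|\le C\ve^2N$. So \eqref{p2} follows from \eqref{app2}.

The last two bounds in \eqref{J} give $\|\partial_t\tilde c\|\le CN$. Since $\cM_l\partial_t\tilde c=\cM\partial_tc$, the expression in \eqref{p3} vanishes if both $\phi$ and $E\phi$ are replaced by $\cM E\phi$. This replacement costs at most $C\ve N\|\nabla\phi\|$.

Finally,
\[
D_l(\nabla c+\nabla_yc^1)-\sum h_\nu w_l^\nu=\sum\partial_ic\,\sigma_l^i-\sum h_\nu\tau_l^\nu,
\]
so \eqref{p4} follows from \eqref{p2} and Lemma~\ref{avg}.
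\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold and let $T<T^*$. For all sufficiently small $\ve$, the microscopic problem \eqref{flow}--\eqref{ode} has a unique bounded solution on $[0,T]$, and $0\le c_l^\ve\le\|c\|_{L^\infty(\Omega_T)}+2$. For $l=a,s$,
\begin{multline}\label{rate1}
\|\cV^\ve-\cV^0\|_{L^2(\Omega_T;\cH)}+\|c_l^\ve-c_l\|_{L^\infty(0,T;L^2(\Omega_l^\ve))}\\
+\|\cT\nabla c_l^\ve-\nabla c_l-\nabla_yc_l^1\|_{L^2(\Omega_T\times Y_l)}\le C(\ve^{1/2}+\Theta_0^\ve).
\end{multline}
For $l=a,s$ and $j=a,sp,z$, with $\Omega^\ve_{sp}=\Omega^\ve_{as}$,
\begin{multline}\label{rate2}
\|c_l^\ve-c_l\|_{L^2((0,T)\times\Omega_l^\ve)}+\|p_j^\ve-p\|_{L^2((0,T)\times\Omega_j^\ve)}\\
+\|\cT\vartheta^\ve-\vartheta\|_{L^\infty(0,T;L^2(\Omega\times\Gamma))}\le C(\ve+\Theta_0^\ve).
\end{multline}
Conversely, if $T^*<\infty$, there is no sequence $\ve\to0$ along which microscopic solutions exist and are uniformly bounded on $[0,T^*)$.
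\end{theorem}

In particular, the cell means $\langle\cV^\ve\rangle$ of the total velocity converge strongly to the Darcy velocity $v$.

\begin{proof}
Put $B=\|c\|_{L^\infty(\Omega_T)}+2$, and let $(c^\ve,\vartheta^\ve)$ solve the microscopic $B$-problem. By Theorem~\ref{mexist} and \eqref{g}, the field $g$ belongs to $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. Hence $h_\nu=c_lg_\nu$ is bounded in $L^2(\Omega)$ uniformly in $t$, and
\[
\|h\|_{H^1}+\|\partial_th\|_{3/2}\le CN,\qquad N:=1+\|c\|_{H^2}+\|\partial_tc\|\in L^2(0,T).
\]
Let $\tilde c_l$ be given by Lemma~\ref{papp}, and set
\begin{gather*}
e_l=c_l^\ve-\tilde c_l,\qquad\zeta_l=\cT c_l^\ve-c_l,\qquad V_l=\cT v_l^\ve-v_l^0,\qquad\varrho=\ve^{1/2}+\Theta_0^\ve,\\
d_q=\|\zeta\|_{L^q(\Omega;H^1(Y_l))},\qquad d=\|\cT\hat c_s^\ve-\cT\hat c_a^\ve-u\|_{L^2(\Omega\times\Gamma)},\qquad\Theta=\|\cT\vartheta^\ve-\vartheta\|_{L^2(\Omega\times\Gamma)}.
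\end{gather*}
Norms written without the index $l$ are summed over $l$. Note that $|\cT\hat c_l^\ve-c_l|\le|\zeta_l|$, so that $d\le Cd_2\le Cd_3$.

Decompose
\[
\zeta=(\cT e-\cM Ee)+(\cT\tilde c-\cM c)+\cM Ee+(\cM c-c).
\]
The first two terms are constant in $x$ on each cell, and such functions satisfy $\|\cdot\|_3\le\ve^{-1/2}\|\cdot\|$. Lemma~\ref{ext}, \eqref{p1}, and the Sobolev and trace inequalities give
\begin{equation}\label{ds}
\begin{gathered}
d_2\le C(\|e\|+\ve\|\nabla e\|+\ve),\qquad d^2\le C(\|e\|^2+\ve\|e\|\|\nabla e\|+\ve^2),\\
d_3\le C\big(\|e\|^{1/2}\|e\|_{H^1}^{1/2}+\ve^{1/2}+\ve^{1/2}\|\nabla e\|\big).
\end{gathered}
\end{equation}
Also $\|e(0)\|\le C\ve$. Subtracting the two systems \eqref{ode} gives
\begin{equation}\label{Theta}
\frac{d}{dt}\Theta^2\le C(\Theta^2+d_2^2),\qquad\Theta(t)\le C\Big(\Theta_0^\ve+\int_0^td_2\Big).
\end{equation}

Test \eqref{mconc} with $E\phi$. Use \eqref{p3} and \eqref{p4}, and replace $E\phi$ by $\cT\phi$ in the reaction terms, at a cost of $C\ve\|\nabla\phi\|$. Subtracting the result from \eqref{conc}, we obtain
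\begin{equation}\label{err}
\begin{gathered}
\langle\partial_te_l,\phi\rangle+\int_{\Omega_l^\ve}D_l^\ve\nabla e_l\cdot\nabla\phi=\int_\Omega\big(\cT(\hat c_l^\ve v_l^\ve)-c_lv_l^0,\De\phi\big)+\mathcal E(\phi),\\
|\mathcal E(\phi)|\le CN[\phi]+C(d_2+\Theta)\|\phi\|_{H^1}.
\end{gathered}
\end{equation}

\emph{Step 1: the energy estimate.} By \eqref{f1}, \eqref{mult} and H\"older's inequality in $x$,
\[
\|\cT(\hat c_l^\ve v_l^\ve)-c_lv_l^0\|\le B\|V_l\|+\|\zeta_lv_l^0\|\le C(\ve^{1/2}+d)+C\|g\|_6\,d_3\le C(\ve^{1/2}+d_3).
\]
Take $\phi=e_l$ in \eqref{err} and add \eqref{Theta}. For some $c_0>0$,
\[
\frac d{dt}\big(\|e\|^2+\Theta^2\big)+c_0\|\nabla e\|^2\le C\big(\|e\|^2+\Theta^2+d_3^2+\ve N^2\big).
\]
For small $\ve$, the gradient terms in the bound \eqref{ds} for $d_3^2$ can be absorbed. Gronwall's inequality, followed by \eqref{ds} and \eqref{f1}, gives
\begin{equation}\label{step1}
\sup_t\|e\|+\|\nabla e\|_{L^2(0,T;L^2)}+\|d\|_{L^4(0,T)}+\|\cV^\ve-\cV^0\|_{L^4(0,T;L^2)}\le C\varrho.
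\end{equation}
With \eqref{p1} and \eqref{p2}, this proves \eqref{rate1} for the $B$-problem.

\emph{Step 2: the truncation is inactive.} Let $w=(c_l^\ve-B+2)_+$. Then $w\le|c_l^\ve-c_l|$, so $\sup_t\|w\|\le C\varrho$. Also $w$ is bounded in $L^2(0,T;H^1(\Omega_l^\ve))$. By \eqref{form},
\[
\mu_l(\{c_l^\ve>B-1\})\le\int w^2\,d\mu_l\le C\varrho^{2(1-\theta)}\to0.
\]
Now \eqref{sup} with $\ell=B-1$ gives $c_l^\ve\le B$ for small $\ve$. So $(c^\ve,\vartheta^\ve)$ solves the problem without truncation.

\emph{Step 3: duality.} Fix $\tau\le T$ and put $I=I(\tau)=\|e\|_{L^2(0,\tau;L^2)}$. Let $\psi_l$ solve
\[
-|Y_l|\partial_t\psi_l-\dv(A_l\nabla\psi_l)=Ee_l,\qquad\psi_l(\tau)=0,
\]
with zero conormal derivative. By Lemma~\ref{H2}, $\|\psi_l\|_{\cW_\tau}\le CI$. Let $\tilde\psi_l$ be given by Lemma~\ref{papp} with $h=0$. Test the equation for $\psi_l$ with $Ee_l$, use \eqref{p3} and \eqref{p4}, and integrate by parts in time. Since $[e]\le2\ve^{1/2}\|\nabla e\|$ and $\|e(0)\|\le C\ve$, we find
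\[
\int_0^\tau\|Ee_l\|^2\,dt\le\int_0^\tau\Big(\langle\partial_te_l,\tilde\psi_l\rangle+\int_{\Omega_l^\ve}D_l^\ve\nabla e_l\cdot\nabla\tilde\psi_l\Big)dt+CI\varrho^2.
\]
We evaluate the integral by \eqref{err}. By \eqref{p1}, $\|\tilde\psi_l\|_{H^1}\le CI$ for all $t$. With \eqref{p2} and \eqref{Theta} this gives
\[
\int_0^\tau|\mathcal E(\tilde\psi_l)|\,dt\le CI\big(\ve+\Theta_0^\ve+\|d_2\|_{L^1(0,\tau)}\big).
\]
In the convective term we replace $\De\tilde\psi_l$ by $\sum\partial_i\psi_l\,\xi^i$, where $\xi^i=\ee_i+\nabla\omega_l^i$. By \eqref{p2} this costs $C\ve I$. We then split
\[
\cT(c_l^\ve v_l^\ve)-c_lv_l^0=c_lV_l+\zeta_lv_l^0+\zeta_lV_l .
\]

For $c_lV_l$ we use \eqref{f2} with $f=c_l\partial_i\psi_l$. Here $\|f\|\le CI$ and
\[
\|f\|_{H^1}\le C\big(\|\psi_l\|_{H^2}+\|\nabla c_l\|_3\|\nabla\psi_l\|_6\big)\le C\|\psi_l\|_{H^2}N^{1/2},
\]
so $\|f\|_{L^{4/3}(0,\tau;H^1)}\le CI$. By the $L^4$ bound for $d$ in \eqref{step1}, the contribution is at most $CI(\|d_2\|_{L^1(0,\tau)}+\varrho^2)$.

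For $\zeta_lv_l^0$, the first bound in \eqref{mult} gives $C\|\nabla\psi_l\|_3\|g\|_6\,d_2$ at each time. Since $\|\nabla\psi_l\|_{L^4(0,\tau;L^3)}\le CI$, the contribution is at most $CI\|d_2\|_{L^{4/3}(0,\tau)}$.

For $\zeta_lV_l$, the second bound in \eqref{mult} gives $C\|\nabla\psi_l\|_6\,d_3\|V_l\|$ at each time. By \eqref{ds} and \eqref{step1}, $d_3$ is bounded by the sum of a function of norm $C\varrho$ in $L^4(0,T)$ and a function of norm $C\varrho^2$ in $L^2(0,T)$. We pair the first with $\|V_l\|_{L^4(0,T;L^2)}\le C\varrho$ and the second with $\|V_l\|\le C$. The contribution is at most $CI\varrho^2$.

We collect these terms and use $\varrho^2\le C(\ve+\Theta_0^\ve)$ and \eqref{ds}. For every $\tau\le T$ and $s>0$,
\[
I(\tau)\le C(\ve+\Theta_0^\ve)+C\|e\|_{L^{4/3}(0,\tau;L^2)}\le C(\ve+\Theta_0^\ve)+CI((\tau-s)_+)+Cs^{1/4}I(\tau).
\]
Fix $s$ with $Cs^{1/4}\le1/2$. After finitely many steps we obtain $I(T)\le C(\ve+\Theta_0^\ve)$. Then $\|d_2\|_{L^2(0,T)}\le C(\ve+\Theta_0^\ve)$, and \eqref{rate2} follows from \eqref{p1}, \eqref{f3} and \eqref{Theta}.

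\emph{Step 4: the converse.} Suppose that $c^\ve\le B_0$ on $[0,T^*)$ along a sequence. For each $T<T^*$, uniqueness and \eqref{rate1} give $\zeta_l\to0$ in $L^2(\Omega_T\times Y_l)$. Hence $c\le B_0$ on $[0,T^*)$, which contradicts Theorem~\ref{mexist}.
\end{proof}

\subsection{Optimality of the rates and of the time interval}

\begin{theorem}\label{sharp}
Neither of the exponents in \eqref{rate1} and \eqref{rate2} can be increased, even if $\Theta_0^\ve=0$.
\end{theorem}

\begin{proof}
For \eqref{rate1}, let the concentrations, transporters and reactions vanish, and let $V_D=\ee_1$. Then $\cV^0=W:=\sum(K^{-1}\ee_1)_iW^i$. Let $U$ be a small ball around the centre of the face $\{y_1=0\}$. Take $K_a=sI$ on the periodic copies of $U$, with $s<1$, and $K_a=I$ elsewhere. Thin tubes along the edges of $Y$ avoid these balls and $Y_z$. Integrating along the tubes shows that $K\ge c_0I$ with $c_0>0$ independent of $s$. Hence $(\KK^{-1}W,W)=\ee_1\cdot K^{-1}\ee_1\le C$, and the apoplastic component of $W$ satisfies $\int_{U\cap Y}|w_a|^2\le Cs$.

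Fix $\phi\in C_c^\infty(U)$ with integral one over $\{y_1=0\}$. Choose $s$ so small that $|\int_{Y_a}w_a\cdot\nabla\phi|\le1/2$. In each of the $\ve^{-2}$ cells adjacent to $\{x_1=0\}$, testing \eqref{weak} with the rescaled pair $(\phi,0)$ gives $\int_{Y_a}\cT v_a^\ve\cdot\nabla\phi=-1$. So $|\cV^\ve-\cV^0|\ge c_1>0$ on a set of volume $\ve$, and $\|\cV^\ve-\cV^0\|\ge c_1\ve^{1/2}$.

For \eqref{rate2}, note that \eqref{rate1} gives $\ve^{-1}\nabla_y\cT(c_l^\ve-c_l)\to\nabla_yc_l^1$ in $L^2(\Omega_T\times Y_l)$. By Poincar\'e's inequality in $Y_l$, the functions $\ve^{-1}\cT(c_l^\ve-c_l)$ converge to $c_l^1$ once the means over $Y_l$ are subtracted. Hence
\[
\liminf_{\ve\to0}\ve^{-1}\|c_l^\ve-c_l\|_{L^2((0,T)\times\Omega_l^\ve)}>0\qquad\text{whenever }\nabla_yc_l^1\not\equiv0.
\]
This happens, for instance, if $\delta$ is constant, $v_D=0$, $D_a=I$ and $c_a^0$ is not constant. Indeed, then $v_a^0=0$ (see the next proof), and $\sum\xi_i\omega_a^i$ is not constant for $\xi\ne0$, because $\xi\cdot n\not\equiv0$ on $\Gamma$.
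\end{proof}

We call sets and coefficients \emph{symmetric} if they are invariant under $y\mapsto2\bar y-y$.

\begin{theorem}\label{blow}
\begin{enumerate}
\item[(i)] If $M=b_a^0=b_s^0=0$, then $T^*=\infty$. This is the case if $\delta$ is constant. It is also the case if the geometry and $K_a$, $K_{sp}$, $\kappa$, $\delta$, $D_a$, $D_s$ are symmetric.
\item[(ii)] Let the geometry and $K_a$, $K_{sp}$, $\kappa$, $\delta$ be symmetric, and let $\delta$ be nonconstant. Then there are a smooth matrix $D_a(y)$, arbitrarily close to $I$, and $m_*>0$ with the following property. If $F_l=R_l=0$, $\vartheta^0=0$, $v_D=0$, $c_s^0=0$ and $\int_\Omega c_a^0>m_*$, then $T^*<\infty$.
\end{enumerate}
\end{theorem}

Part (ii) covers the ball with six cylinders, with two different values of $\delta$ on $\Gamma_z$ and $\Gamma_{as}$ as in \cite{CKP}. The initial concentration may be a large constant.

\begin{proof}
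(i) Under the stated condition, $p$ and $b_l$ do not depend on $c$. So in the macroscopic version of \eqref{sup}, $\Lambda$ does not depend on $B$. Starting from any $t_0<T$, take $\ell=\|c(t_0)\|_\infty$ and $B=2\ell+1$. Then $c\le\ell+CB\tau^{\gamma_0}\le B$ on $[t_0,t_0+\tau]$, for some $\tau>0$ that depends only on $T$ and the data. Thus $c$ is bounded on bounded time intervals.

If $\delta$ is constant, $\pi^0=(-\delta,0)$ gives $\cN\pi^0=-\mathcal S1$. Hence $W^0=0$, and $M$ and $b_l^0$ vanish. In the symmetric case, uniqueness shows that $\pi^0$ is even and $w_l^0$ is odd, so $M=0$. If $D_l$ is symmetric too, then $z_l^0$ is even and $\tau_l^0$ is odd, so $b_l^0=0$.

(ii) As just shown, $M=0$ for every $D_a$, and $b_a^0=0$ for $D_a=I$.

\emph{Step 1: the membrane flux $j^0$ in $W^0$ is nonzero.} By \eqref{cellflow}, $(\KK^{-1}W^0,W^0)=-\int_\Gamma\delta j^0$. So $j^0=0$ would imply $W^0=0$. In that case $\pi_a^0$ is constant and
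\[
\int_\Gamma(\pi_a^0+\delta)j+\int_{\Gamma_{as}}\pi_{sp}^0(w\cdot n-j)=0\qquad\text{for all }(w,j)\in Z.
\]
The choice $w=0$ gives $\pi_{sp}^0=\pi_a^0+\delta$ on $\Gamma_{as}$. It follows that $\int_\Gamma\delta\,w\cdot n=0$ for all admissible $w$. Since $w\cdot n$ can be any smooth function of mean zero, $\delta$ is constant, contrary to our hypothesis.

\emph{Step 2: choice of $D_a$.} Let $z$ and $\omega^\xi=\sum\xi_i\omega_a^i$ be the cell solutions $z_a^0$ and $\sum\xi_i\omega_a^i$ for $D_a=I$. For periodic $\phi$,
\[
\int_{Y_a}\nabla z\cdot\nabla\phi=\int_{Y_a}w_a^0\cdot\nabla\phi=-\int_\Gamma j^0\phi .
\]
Hence $z$ is harmonic in $Y_a$ and not constant. For general $D_a$, the solenoidality of $\sigma_a^i$ and $\tau_a^0$ gives $b_a^0\cdot\ee_i=\int_{Y_a}w_a^0\cdot(\ee_i+\nabla\omega_a^i)$. Take $D_a=I+s\mathsf P$, where $\mathsf P\in C_c^\infty(Y_a)$ takes values in the symmetric matrices. Differentiating the cell problem for $\omega_a^i$ in $s$, we find
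\[
\frac{d}{ds}\Big|_{s=0}b_a^0\cdot\xi=-\int_{Y_a}\mathsf P(\xi+\nabla\omega^\xi)\cdot\nabla z\,dy.
\]
Suppose that the right side vanished for some $\xi\ne0$ and all $\mathsf P$. Then at each point of $Y_a$ one of the vectors $\xi+\nabla\omega^\xi$ and $\nabla z$ would be zero. This is impossible, because both fields are real-analytic in the connected set $Y_a$ and neither vanishes identically. So the derivative of $b_a^0$ can be any vector. Choose it equal to $A_a|_{s=0}(1,1,1)^{\mathsf T}$. Then $A_a^{-1}b_a^0=s(1,1,1)^{\mathsf T}+o(s)$. For small $s>0$, all components of this vector exceed some $a_0>0$.

\emph{Step 3: the second moment.} For the given data, $\vartheta=0$ and $p=0$. The masses of $c_s$ and $c_a$ are conserved, so $c_s=0$ and $\int c_a=m:=\int c_a^0$. Equation \eqref{mconc} becomes
\[
|Y_a|\partial_tc_a=\dv(A_a\nabla c_a+c_a^2\,b_a^0),
\]
with zero flux on $\partial\Omega$. Test it with $\phi=\frac12x\cdot A_a^{-1}x\ge0$. On $\partial\Omega$ we have $x\cdot n\ge0$, and in $\Omega$ we have $x\cdot A_a^{-1}b_a^0\ge a_0|x|$. Therefore
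\[
|Y_a|\frac d{dt}\int_\Omega c_a\phi=-\int_\Omega x\cdot\nabla c_a-\int_\Omega c_a^2\,x\cdot A_a^{-1}b_a^0\le3m-a_0\int_\Omega|x|c_a^2 .
\]
By the Cauchy--Schwarz inequality, $m^2\le C_*\int_\Omega|x|c_a^2$ with $C_*=\int_\Omega|x|^{-1}dx<\infty$. If $m>m_*:=3C_*/a_0$, the nonnegative quantity $\int c_a\phi$ decreases at a rate bounded away from zero. Hence $T^*<\infty$.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The first lemma is a simple case of the extension theory of \cite{ACDP}.

\begin{lemma}\label{ext}
In each of the three settings there is a linear operator $E:X^\ve\to H^1(\Omega)$ which extends $\Phi$ (its first component, in the flow setting) and satisfies
\[
\|E\Phi\|\le C\|\Phi\|,\qquad\|\nabla E\Phi\|+\ve^{-1}\|\cT\Phi-\cM E\Phi\|_{L^2(\Omega;X)}\le C\|\De\Phi\|.
\]
On each cell, $E\Phi$ depends only on $\Phi$ in that cell and its neighbours, and the estimates hold in the corresponding local form. The operator preserves constants and, away from $\partial\Omega$, commutes with lattice translations.
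\end{lemma}

\begin{proof}
For each vertex $m$ of the lattice, let $Q^m$ be the box formed by the cells of $\Omega$ that touch $m$. Let $E_m$ be the rescaled Stein extension from $Q^m_l$ to $Q^m$, applied after subtracting the mean, which is then added back. We use the same operator for boxes of the same shape, and $l=a$ in the flow setting. Put $E=\sum\chi_mE_m$, where the $\chi_m$ are the trilinear nodal functions. The estimates follow from \eqref{poinc} after subtracting a constant on each block of neighbouring cells.
\end{proof}

The next lemma is a subcritical form of Adams' trace inequality \cite{Adams}.

\begin{lemma}\label{trace}
Let $\mu$ be a measure on $\overline\Omega$ with $\mu(\BB_r)\le\Lambda r^\lambda$ for all $r\le1$, where $1<\lambda<2$. Let $2\le q<2\lambda$ and $\theta_q=3/2-\lambda/q\in(0,1)$. Then
\[
\|w\|_{L^q(\mu)}\le C\Lambda^{1/q}\|w\|^{1-\theta_q}\|w\|_{H^1}^{\theta_q}\qquad\text{for }w\in H^1(\Omega).
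\]
\end{lemma}

\begin{proof}
By density we may take $w$ smooth. If $f$ is constant on the dyadic cubes of side $r$, then $\|f\|_{L^q(\mu)}\le C\Lambda^{1/q}r^{-\theta_q}\|f\|$, because $q\ge2$. Let $w_i$ be the mean of $w$ on the dyadic cubes of side $2^{-i}$. Then $\|w_{i+1}-w_i\|\le C2^{-i}\|\nabla w\|$. Summing from level $i$ on gives
\[
\|w\|_{L^q(\mu)}\le C\Lambda^{1/q}\big(2^{i\theta_q}\|w\|+2^{-i(1-\theta_q)}\|\nabla w\|\big).
\]
Choose $2^{-i}$ comparable to $\|w\|/\|w\|_{H^1}$.
\end{proof}

The last two lemmas are classical.

\begin{lemma}\label{DGN}
Let $O\subset\R^3$ be a bounded Lipschitz set, let $U'\Subset U\subset\R^3$ be open, and let $A$ be bounded, measurable and uniformly elliptic. Suppose that $\phi\in H^1(O)$ satisfies
\[
\int_OA\nabla\phi\cdot\nabla\psi=\int_OH\cdot\nabla\psi+\int_{\partial O}f\psi
\]
for all $\psi\in H^1(O)$ supported in $U$. Put $N=\|\phi\|_{H^1}+\|H\|_\infty+\|f\|_{L^4(\partial O)}$. There is $\varsigma\in(0,1/2)$, depending only on the geometry and the ellipticity bounds, such that
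\[
\|\phi\|_{C^{\varsigma}(O\cap U')}\le CN,\qquad\int_{\BB_r\cap O\cap U'}|\nabla\phi|^2\le CN^2r^{1+2\varsigma}\quad(r\le1).
\]
\end{lemma}

The H\"older bound is the De Giorgi--Nash theorem \cite[Theorem~8.24]{GT}, extended to the boundary by flattening and reflection as in \cite{Nittka}. The gradient bound follows from it by Caccioppoli's inequality, in which the boundary term is at most $CN^2r^{3/2+\varsigma}$.

\begin{lemma}\label{H2}
Let $A$ be a constant symmetric positive definite matrix. If $\psi\in H^1(\Omega)$ satisfies $\int A\nabla\psi\cdot\nabla\phi=\int H\cdot\nabla\phi+\int f\phi$ for all $\phi\in H^1(\Omega)$, then
\[
\|\nabla\psi\|_{H^1}\le C(\|H\|_{H^1}+\|f\|),
\]
with $C$ depending only on the ellipticity bounds. Moreover, the solution of
\begin{equation}\label{heat}
|Y_l|\partial_t\psi-\dv(A_l(t)\nabla\psi)=f,\qquad A_l\nabla\psi\cdot n=0\ \text{ on }\partial\Omega,
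\end{equation}
satisfies $\|\psi\|_{\cW_\tau}\le C(\|\psi(0)\|_{H^1}+\|f\|_{L^2(\Omega_\tau)})$, uniformly for $\tau\le T$.
\end{lemma}

For the first statement, a linear change of variables makes $A=I$ and keeps the domain convex. The field $\nabla\psi-H$ then has divergence and curl in $L^2$ and zero normal trace. On a convex domain such a field lies in $H^1$, and its gradient is bounded by its divergence and curl \cite[Theorem~2.17]{ABDG}. For the second statement, Galerkin's method with the test function $\partial_t\psi$ bounds $\psi$ in $H^1(0,\tau;L^2)\cap L^\infty(0,\tau;H^1)$, since $A_l$ is symmetric and Lipschitz in $t$. The first statement then gives the $H^2$ bound, and continuity in $H^1$ follows by interpolation.

\end{document}
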